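\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{On crystal ground states with several ions per cell\\
in the Schr\"odinger--Poisson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct space-periodic ground states for 1D and 2D lattices in $\R^3$
with any number of smeared ions per cell. The energy is minimized over the
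electron field and over the positions of the ions, which can drift apart in
the unbounded cell. Komech treated these lattices with one ion per cell.

For a 1D lattice it suffices that the absolute charge of each ion beyond the
distance $R$ be $o(1/R)$. For a 2D lattice this is required only of the
negative part of the density, provided that no group of ions is neutral. In
particular, nonnegative ions need no decay condition. Counterexamples show
that in both cases $o(1/R)$ cannot be replaced by $O(1/R)$, and that neutral
groups cannot be allowed in the 2D case.

We also prove the logarithmic bound for the potential of a 1D lattice
suggested by Komech. For nonnegative ions the potential is bounded.
\end{abstract}

\section{Introduction}

Let $\Gamma_d\subset\R^3$ be a lattice of rank $d=2$ (a film) or $d=1$
(a wire). Its cell is
\[
T:=\R^3/\Gamma_d=\T\times\R^m,\qquad m=3-d,
\]
where $\T$ is a flat $d$-dimensional torus. We write $x=(x',y)$ with
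$x'\in\T$ and $y\in\R^m$. The cell carries $N$ rigid ions with real periodized
charge densities $\mu_j$ and positions $X=(x_1,\dots,x_N)\in T^N$. After a
rescaling, $\T$ has volume one and the stationary Schr\"odinger--Poisson
system of \cite{K} takes the form
\begin{align}
\omega^0\psi^0&=-\Delta\psi^0-\phi^0\psi^0,\label{S}\\
-\Delta\phi^0&=\sigma_{X^0}-|\psi^0|^2,\qquad
 \sigma_X(x):=\sum_{j=1}^N\mu_j(x-x_j),\label{P}\\
0&=\int_T\nabla\phi^0(x)\,\mu_j(x-x_j^0)\,dx,\qquad j=1,\dots,N.\label{N}
\end{align}
Here $\psi^0$ is the electron field and $\phi^0$ is the electrostatic
potential. Put $Z_j=\int_T\mu_j$. We always assume
\[
\textbf{Condition A.}\qquad \mu_j\in L^1(T)\cap L^2(T),\qquad
Z:=Z_1+\dots+Z_N>0.
\]
With $\|\cdot\|$ denoting the $L^2$ norm, the energy per cell is
\begin{equation}\label{en}
E(\psi,X)=\|\nabla\psi\|^2+\tfrac12D(\sigma_X-|\psi|^2),\qquad
D(\rho):=\|(-\Delta)^{-1/2}\rho\|^2\in[0,\infty].
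\end{equation}
By a \emph{ground state} we mean a minimizer of $E$ on $H^1(T)\times T^N$.

Komech \cite{K} constructed ground states of 3D lattices for every $N$. For
$d=1,2$ he did so for $N=1$, under the infrared condition
\begin{equation}\label{IR}
|\xi|^{-1}\int_T(e^{i\xi y}-1)\mu_1(x)\,dx\in L^2(\{\xi\in\R^m:|\xi|<1\}),
\end{equation}
and he proved that $|\phi^0|\le C(1+|y|)^{1/2}$. For $N=1$ the position of the
ion is irrelevant. For $N\ge2$ one has to exclude a splitting of the crystal
into several neutral films or wires which move away from each other.

We solve this problem for every $N$. Write $f_\pm=\max(\pm f,0)$. For $d=2$ a
ground state exists under the following two conditions (Theorem \ref{t2}):
\begin{align*}
&\textbf{Condition B.}\qquad \int_{|y|>R}(\mu_j)_-\,dx=o(1/R)
 \quad\text{as }R\to\infty,\qquad j=1,\dots,N;\\
&\textbf{Condition C.}\qquad \sum_{j\in I}Z_j\ne0
 \quad\text{for every nonempty }I\subset\{1,\dots,N\}.
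\end{align*}
Both hold for arbitrary nonzero $\mu_j\ge0$. For $d=1$ a ground state exists,
whatever the signs of the $Z_j$, under one condition (Theorem \ref{t1}):
\[
\textbf{Condition D.}\qquad \int_{|y|>R}|\mu_j|\,dx=o(1/R)
\quad\text{as }R\to\infty,\qquad j=1,\dots,N.
\]
Conditions B and D hold if $|y|\mu_j\in L^1(T)$.

These conditions are sharp in the following sense (Theorems \ref{c2} and
\ref{c1}). Existence fails if $o(1/R)$ is replaced by $O(1/R)$ in B or in D,
and for $d=1$ it fails even for nonnegative ions. Without C it fails even for
exponentially decaying ions. All these examples have $N=2$, and both ions
satisfy \eqref{IR}. So the theorems of \cite{K} do not extend to $N\ge2$
under their original hypotheses.

Finally, Theorem \ref{fix} gives $\phi^0=o(\sqrt{\log|y|})$ for every ground
state of a 1D lattice, which proves the bound suggested in the last remark of
\cite{K}. If all $\mu_j\ge0$, then $\phi^0$ is bounded for both $d=1$ and $d=2$.

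\medskip
We now describe the method. Existence reduces to showing that two neutral
clusters can be joined without raising the energy. Adding their electron
densities lowers the kinetic energy. Hence it is enough to find a relative
position $a$ at which their Coulomb interaction $W(a)$ is nonpositive. The
main points are the following.

I. For $d=1$ we integrate $W$ over a wide strip parallel to the truncated
total dipole moment. This shows that $W$ cannot be positive everywhere.

II. For $d=2$ the integral of $W$ is formally the product $p_1p_2$ of the
potential jumps across the two films, and it may be positive. We therefore
also move electrons from one film to the other. This lowers the energy unless
$p_1+p_2=0$, and in that case $p_1p_2\le0$. Under Condition B the jumps need
not exist, and we carry out the argument along a sequence of dyadic scales.

III. The counterexamples rest on a dual lower bound for the energy. We prescribe
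the potentials, recover the ions from them, and verify repulsion at all
distances by means of a trial potential.

\medskip
We turn to earlier work. Point ions in 3D lattices are treated in \cite{K2},
and the theory of this model is surveyed in \cite{KK}. Blanc and Le Bris
\cite{BB} derived and studied Thomas--Fermi type models of polymers and thin
films. Later work on density functional models of films and wires includes
\cite{BLM,BLMM,CGP,GLM}. These papers on films and wires take the nuclear
density as given, and Theorem \ref{fix}~i) is a standard result of that kind.

For molecules in $\R^3$, Catto and Lions \cite{CL} reduced stability in Hartree
and Thomas--Fermi type theories to the binding of neutral subsystems, and proved
binding results. Proposition \ref{red} is the analogue of their reduction. The
convexity of the kinetic energy in the density, and binding by transfer of
charge, appear in the work of Benguria, Brezis and Lieb \cite{BBL}. Lieb and
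Thirring \cite{LT} removed multipole interactions by averaging over rotations,
which are not available here. The use of a subharmonic combination of the
potential and the wave function goes back to Benguria and Lieb \cite{BL}.
We know of no earlier result on the minimization of \eqref{en} over $X$ for
$d=1,2$ and $N\ge2$.

\medskip
Section 2 treats fixed ions and the reduction to binding. Sections 3 and 4
are devoted to 2D and 1D lattices. The Appendix contains the counterexample
with nonnegative ions.

\section{Energy per cell}

We write $\bar f(y)=\int_\T f(x',y)\,dx'$, $\jb y=(1+|y|^2)^{1/2}$, and
$f^a(x)=f(x-a)$ for $a\in T$. We identify $\R^m$ with $\{0\}\times\R^m$. We fix
a smooth function $\theta(y)\ge0$ supported in $|y|<1$, with $\int\theta=1$.
Operator inequalities are understood as inequalities of quadratic forms.

\subsection{The Coulomb energy}

For real $\rho\in L^1\cap L^2$, the Fourier transform and the Riesz theorem give
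\begin{equation}\label{dual}
\tfrac12D(\rho)=\sup_{f\in C_0^\infty(T)}\Big(-\int\rho f-\tfrac12\|\nabla f\|^2\Big)
=\inf\big\{\tfrac12\|F\|^2:\ \dv F=\rho\big\}.
\end{equation}
Let $D(\rho)<\infty$. The optimal field is an $L^2$ limit of gradients of test
functions. By the Poincar\'e inequality it is a gradient $\nabla u$, and
$\Delta u=\rho$. Conversely, any solution of $\Delta u=\rho$ with
$\nabla u\in L^2$ gives the optimal field, because harmonic $L^2$ fields
vanish. The electrostatic potential is $-u$. In the Fourier representation we
see that
\begin{equation}\label{reg}
\nabla u\in H^1(T),\qquad u-\bar u\in H^2(T).
\end{equation}
Since $m\le2$, there are test functions with
\begin{equation}\label{cut}
0\le\chi_k\le1,\qquad\chi_k\to1\ \text{pointwise},\qquad\|\nabla\chi_k\|\to0.
\end{equation}
Testing the equation with $\chi_kf$ gives
\begin{equation}\label{ibp}
\int\rho f=-\int\nabla u\cdot\nabla f\qquad\text{if }f\in L^\infty,\ \nabla f\in L^2.
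\end{equation}
In particular, $\int\rho=0$. If $\rho$ has compact support, truncation shows
that $f$ need not be bounded.

In the other direction, $D(\rho)<\infty$ if $\int\rho=0$ and
$|y|^{3/4}\rho\in L^1$, since then the Fourier transform of $\bar\rho$ is
$O(|\xi|^{3/4})$. Similarly $D(n)\le C\|n\|^2$ if $\int n=0$ and $n$ is supported
in a fixed compact set. For such $n$, \eqref{ibp} yields
\begin{equation}\label{exp}
\tfrac12D(\rho-n)=\tfrac12D(\rho)+\int un+\tfrac12D(n).
\end{equation}
For $a\in\R^m$ with $|a|\ge2$, the Fourier transform also gives
\begin{equation}\label{cap}
D(\theta^a-\theta)\le|a|\quad(d=2),\qquad
D(\theta^a-\theta)\le C\log|a|\quad(d=1).
\end{equation}
We will use two more identities. For $\mu\in L^2$ and $h\in\R^3$,
\begin{equation}\label{shift}
\mu^h-\mu=\dv F_h,\qquad F_h=-h\int_0^1\mu^{th}\,dt.
\end{equation}
For nonnegative $\psi_1,\psi_2\in H^1$, the function
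$\psi=(\psi_1^2+\psi_2^2)^{1/2}$ lies in $H^1$, and where $\psi>0$,
\begin{equation}\label{sub}
|\nabla\psi|^2=|\nabla\psi_1|^2+|\nabla\psi_2|^2
-\psi^{-2}|\psi_1\nabla\psi_2-\psi_2\nabla\psi_1|^2.
\end{equation}
Thus $n\mapsto\|\nabla\sqrt n\|^2$ is subadditive and convex.

\subsection{Fixed ions and bounds for the potential}

For real $\sigma\in L^1\cap L^2$ put
\[
\E(\sigma)=\inf_{\psi\in H^1}\big(\|\nabla\psi\|^2+\tfrac12D(\sigma-|\psi|^2)\big).
\]
A field of finite energy satisfies $\|\psi\|^2=\int\sigma$. Hence
$\E(\sigma)<\infty$ implies $\int\sigma\ge0$.

\begin{lemma}\label{fin}
If $\int\sigma>0$ and $|y|^{3/4}\sigma_-\in L^1$, then $\E(\sigma)<\infty$.
In particular, $\inf E<\infty$ under Condition B or D.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_1+\sigma_2$ with $\sigma_1=\sigma_+\one_{|y|>R}$, where $R$ is
so large that $\int\sigma_2>0$. For $\sigma_2$, every test function with the
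right norm has finite energy. For $\sigma_1$ take the density
$n=\sigma_1*\chi^2$, where $\chi$ is a real test function with $\|\chi\|=1$. By the
Cauchy--Schwarz inequality, $|\nabla\sqrt n|^2\le\sigma_1*|\nabla\chi|^2$.
Also $\sigma_1-n$ is an average of differences $\sigma_1-\sigma_1^h$ with bounded
$h$, so $D(\sigma_1-n)<\infty$ by \eqref{shift}. Add the two densities and use
\eqref{sub}.
\end{proof}

\begin{theorem}\label{fix}
Let $\sigma\in L^1\cap L^2$, $\int\sigma>0$ and $\E(\sigma)<\infty$. Then

\noindent i) The infimum $\E(\sigma)$ is attained at a function $\psi>0$, which
is the only minimizer up to a constant phase. We have $\psi,u\in H^2_{\rm loc}$,
and with a suitable additive constant in $u$,
\begin{equation}\label{EL}
\Delta\psi=u\psi,\qquad\Delta u=\sigma-\psi^2.
\end{equation}
ii) As $|y|\to\infty$, we have $\liminf u\ge0$ and
\begin{equation}\label{grow}
u=o(|y|^{1/2})\quad(d=2),\qquad u=o\big((\log|y|)^{1/2}\big)\quad(d=1).
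\end{equation}
iii) If $\sigma\ge0$, then $u$ is bounded.
\end{theorem}

\begin{proof}
i) Take a minimizing sequence $\psi_n\ge0$ with optimal fields $F_n$. A
subsequence converges weakly in $H^1\times L^2$, and $\psi_n$ converges in
$L^2_{\rm loc}$. The limits satisfy $\dv F=\sigma-\psi^2$, so $\psi$ is a minimizer
by \eqref{dual}. The minimizing density is unique by \eqref{sub} and the
strict convexity of $D$.

Fix a real test function $\tau_0$ with $\int\psi\tau_0\ne0$, and let $\tau$ be a
real test function orthogonal to $\psi$. For small $s$ there is $t=O(s^2)$
with $\|\psi+s\tau+t\tau_0\|=\|\psi\|$. By \eqref{exp}, this variation changes
the energy by $2s\int(\nabla\psi\cdot\nabla\tau+u\psi\tau)+O(s^2)$. The integral must
vanish, so $(-\Delta+u)\psi=\lambda\psi$ with $\lambda\in\R$. We absorb $\lambda$
into $u$. Since $u$ is continuous, $\psi\in H^2_{\rm loc}$, and $\psi>0$ by the
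Harnack inequality. A complex minimizer has modulus $\psi$ and the same kinetic
energy, so its phase is constant.

ii) For real $f\in H^1$ with compact support, \eqref{EL} gives
\begin{equation}\label{pos}
\int\big(|\nabla f|^2+uf^2\big)=\int\psi^2|\nabla(f/\psi)|^2\ge0.
\end{equation}
By \eqref{reg}, $\nabla u\in L^6$. By Morrey's inequality, for fixed $R$ the
oscillation of $u$ on $\{|y-a|\le R\}$ tends to zero as $|a|\to\infty$. Taking
$f=\theta((y-a)/R)$ in \eqref{pos}, we obtain $\liminf u\ge-CR^{-2}$ for every
$R$. Next, for every test function $f$, \eqref{ibp} gives
\[
\Big|\int(u-f)(\theta^a-\theta)\Big|\le\|\nabla(u-f)\|\,D(\theta^a-\theta)^{1/2}.
\]
The first factor on the right can be made arbitrarily small, and
$u(x',a)-\int u\theta^a\to0$. So \eqref{grow} follows from \eqref{cap}.

iii) By ii), $u$ is bounded below, so $-\Delta\psi\le C\psi$. The local estimate
for subsolutions \cite[Theorem 8.17]{GT} and \eqref{EL} give, for any $\sigma$,
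\begin{equation}\label{max}
\sup_{|y-a|\le1}\psi\le C\|\psi\|_{L^2(|y-a|\le2)},\qquad
\Delta(u+\psi)=\sigma+\psi(u-\psi).
\end{equation}
Let $\sigma\ge0$, and take $k$ larger than $2\sup\psi$ and $u(0)+\psi(0)$. Then
$z=(u+\psi-k)_+$ is subharmonic by Kato's inequality, and $\nabla z\in L^2$.
Testing the measure $\Delta z\ge0$ with \eqref{cut} shows that $\Delta z=0$.
Since $z\ge0$ and $z(0)=0$, we get $z=0$. Thus $u\le k$.
\end{proof}

For $N=1$ a ground state therefore exists if and only if $\E(\mu_1)<\infty$.
This holds under \eqref{IR}, and also for every $\mu_1\ge0$.

\subsection{Compactness of minimizing sequence}

A \emph{cluster} is a sum $\sum_{j\in I}\mu_j(x-x_j)$ with
$\emptyset\ne I\subset\{1,\dots,N\}$. We say that densities $\sigma_1,\sigma_2$ with
$\E(\sigma_j)<\infty$ \emph{bind} if
\begin{equation}\label{bind}
\E(\sigma_1+\sigma_2^a)\le\E(\sigma_1)+\E(\sigma_2)\qquad\text{for some }a\in T.
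\end{equation}
They \emph{bind strictly} if the inequality is strict for some $a$.

\begin{pro}\label{red}
Let $E^0:=\inf E<\infty$.

\noindent i) If any two clusters of finite energy bind, then a ground state
exists. If they bind strictly, then the distances between the ions are
bounded along every minimizing sequence.

\noindent ii) Every ground state satisfies \eqref{S}--\eqref{N} with
$\phi^0=-u$ and $\omega^0=0$, where $u$ is given by Theorem \ref{fix} for
$\sigma=\sigma_{X^0}$.
\end{pro}

\begin{proof}
i) Let $(\psi_n,X_n)$ be a minimizing sequence with optimal fields $F_n$. Along
a subsequence, the ions split into groups $I_1,\dots,I_k$ such that
$x_{in}-x_{jn}$ converges for $i,j$ in the same group and tends to infinity
otherwise. Move the origin to an ion of $I_\alpha$. Then $\sigma_{X_n}$
converges in $L^1_{\rm loc}$ to a cluster $\sigma_\alpha$ formed by the ions of
$I_\alpha$. We may assume that the translates of $(\psi_n,F_n)$ converge weakly in
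$H^1\times L^2$ to $(\psi_\alpha,F_\alpha)$. Then
$\dv F_\alpha=\sigma_\alpha-|\psi_\alpha|^2$. Lower semicontinuity on $k$ disjoint
regions of arbitrarily large radius gives
\[
\sum_\alpha\E(\sigma_\alpha)\le
\sum_\alpha\big(\|\nabla\psi_\alpha\|^2+\tfrac12\|F_\alpha\|^2\big)\le E^0.
\]
Applying \eqref{bind} $k-1$ times, we find $X^0$ with $\E(\sigma_{X^0})\le E^0$.
Theorem \ref{fix} provides $\psi^0$. With strict binding, $k\ge2$ would give
$\E(\sigma_{X^0})<E^0$, which is impossible.

ii) Only \eqref{N} remains. Move the $j$th ion by $h$ and keep $\psi^0$ fixed.
Using the field $\nabla u+F_h$ from \eqref{shift} in \eqref{dual}, we see that the
energy changes by at most $-h\cdot\int\mu_j(x-x_j^0)\nabla u\,dx+o(|h|)$. The
change is nonnegative for all $h$, so the integral vanishes.
\end{proof}

Let $\E(\sigma_j)<\infty$ for $j=1,2$. Denote the minimizers by $\psi_j$, and put
$\rho_j=\sigma_j-\psi_j^2=\Delta u_j$. If $\int\sigma_j=0$, then $\psi_j=0$.
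The interaction and its mean over $\T$ are
\[
W(a)=\int_T\nabla u_1\cdot\nabla u_2^a,\qquad
\bar W(a)=\int_{\R^m}\nabla\bar u_1(y)\cdot\nabla\bar u_2(y-a)\,dy.
\]
They are continuous and vanish at infinity. The trial density
$\psi_1^2+(\psi_2^a)^2$ gives
\begin{equation}\label{up}
\E(\sigma_1+\sigma_2^a)\le\E(\sigma_1)+\E(\sigma_2)+W(a).
\end{equation}

\begin{lemma}\label{Wpos}
Suppose that $\sigma_1,\sigma_2$ do not bind, or that both have positive integrals
and do not bind strictly. Then $\bar W\ge0$ and $\bar W\not\equiv0$.
\end{lemma}

\begin{proof}
In the first case $W>0$ by \eqref{up}. In the second case $W\ge0$, and by
\eqref{sub} we have $W(a)>0$ unless $\psi_1$ and $\psi_2^a$ are proportional. This
happens for at most one value of the $\R^m$ component of $a$. Otherwise
$\psi_2\in L^2$ would be invariant under a translation which changes $y$.
\end{proof}

\subsection{Lower bounds for the energy}

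The counterexamples are built as follows. Let $u_j$ be smooth and bounded
below, with $\nabla u_j\in L^2$ and $\Delta u_j\in L^1\cap L^2$. Let $\psi_j\ge0$ be an
$H^1$ solution of $\Delta\psi_j=u_j\psi_j$ with $u_j\psi_j^2\in L^1$, possibly zero.
We define
\begin{equation}\label{model}
\mu_j=\psi_j^2+\Delta u_j,\qquad j=1,2,
\end{equation}
so that $Z_j=\|\psi_j\|^2$.

\begin{lemma}\label{low}
i) The function $\psi_j$ is the minimizer for $\E(\mu_j)$.

\noindent ii) Let $U$ be locally Lipschitz and bounded below, with
$\nabla U\in L^2$, $U(\psi_1^2+(\psi_2^a)^2)\in L^1$ and $-\Delta+U\ge0$. Then
$\E(\mu_1+\mu_2^a)-\E(\mu_1)-\E(\mu_2)$ is at least
\begin{equation}\label{lower}
W(a)-\int(U-u_1)\psi_1^2-\int(U-u_2^a)(\psi_2^a)^2
-\tfrac12\|\nabla(U-u_1-u_2^a)\|^2.
\end{equation}
iii) If for every $a$ some such $U$ makes \eqref{lower} positive, then the ions
\eqref{model} have no ground state.
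\end{lemma}

\begin{proof}
Let $\sigma=n+\Delta S$, where $(n,S)$ is $(\psi_j^2,u_j)$ or
$(\psi_1^2+(\psi_2^a)^2,u_1+u_2^a)$. Let $\psi$ have finite energy, and put
$f=\min(U,k)$. By \eqref{ibp},
\[
\tfrac12D(\sigma-|\psi|^2)\ge\int f(|\psi|^2-n)+\int\nabla S\cdot\nabla f
-\tfrac12\|\nabla f\|^2.
\]
Let $k\to\infty$, add $\|\nabla\psi\|^2$, and use $-\Delta+U\ge0$. We obtain
\[
\E(\sigma)\ge-\int Un+\tfrac12\|\nabla S\|^2-\tfrac12\|\nabla(U-S)\|^2.
\]
For $U=S=u_j$ the right side is the energy of $\psi_j$. This proves i), and ii)
follows by subtraction. Finally, $\inf E\le\E(\mu_1)+\E(\mu_2)$ by \eqref{up} with
$|a|\to\infty$, which gives iii).
\end{proof}

We use the following standard facts \cite{Ag,CFKS}. If $u$ is smooth,
$\liminf_{|y|\to\infty}u>0$, and the spectrum of $H=-\Delta+u$ starts at $0$, then
$0$ is a simple eigenvalue. Its normalized eigenfunction $\vp$ is positive and
decays exponentially, and the rest of the spectrum lies in $[\gamma,\infty)$ with
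$\gamma>0$. If $\chi_1^2+\chi_2^2=1$ with Lipschitz $\chi_j$, the IMS formula reads
\begin{equation}\label{IMS}
-\Delta+U=\sum_j\chi_j(-\Delta+U-J)\chi_j,\qquad J=|\nabla\chi_1|^2+|\nabla\chi_2|^2.
\end{equation}

\begin{lemma}\label{pert}
Let $H,\vp,\gamma$ be as above. Let $g$ be a real function with
$|g|\le C(1+|u|)$, $g\vp\in L^2$ and $g\ge-\frac14(H+\gamma)$. Then
$H+g\ge-|\int g\vp^2|-\frac2\gamma\|g\vp\|^2$.
\end{lemma}

\begin{proof}
On $\vp^\perp$ we have $H+g\ge\gamma/2$. So on $c\vp+f$ with $f\perp\vp$ the form is
at least $|c|^2\int g\vp^2-2|c|\,\|g\vp\|\,\|f\|+\frac\gamma2\|f\|^2$. Minimize over
$\|f\|$.
\end{proof}

\begin{remark}\rm
The exponents $1/2$ in \eqref{grow} are optimal, even for $N=1$ under \eqref{IR}.
For $0<\alpha<1/2$, take $u=\jb y^\alpha-\lambda$ if $d=2$ and
$u=[\log(2+|y|^2)]^\alpha-\lambda$ if $d=1$, where $\lambda$ makes the spectrum of
$-\Delta+u$ start at $0$. Then apply Lemma \ref{low}~i) to $\mu_1=\vp^2+\Delta u$.
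\end{remark}

\section{2D lattice}

In this section $d=2$ and $y\in\R$. Our first main result is the following.

\begin{theorem}\label{t2}
Let Conditions A, B and C hold, and let $N$ be arbitrary. Then

\noindent i) There exists a ground state $(\psi^0,X^0)$ with $\psi^0>0$. The
distances between the ions are bounded along every minimizing sequence.

\noindent ii) It satisfies \eqref{S}--\eqref{N} with real
$\psi^0,\phi^0\in H^2_{\rm loc}(T)$ and $\omega^0\in\R$.

\noindent iii) We have $\phi^0=o(|y|^{1/2})$, and $\phi^0$ is bounded if all
$\mu_j\ge0$.
\end{theorem}

By Condition C, every cluster of finite energy has positive charge. In view of
Lemma \ref{fin}, Theorem \ref{fix} and Proposition \ref{red}, it suffices to
prove the next statement.

\begin{pro}\label{b2}
Let $\sigma_1,\sigma_2\in L^1\cap L^2$ both satisfy
\begin{equation}\label{h2}
\int\sigma>0,\qquad\int_{|y|>R}\sigma_-=o(1/R).
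\end{equation}
Then they bind strictly.
\end{pro}

\subsection{The potential on large scales}

Let $\sigma$ satisfy \eqref{h2}, let $\psi,u$ be given by Theorem \ref{fix}, and put
$v=\bar u$. We show that $v$ is close to a step function on most dyadic scales.

\begin{lemma}\label{neg}
We have $(v_-^2)'\in L^1(\R)$.
\end{lemma}

\begin{proof}
The function $v$ is $C^1$, $v''\in L^1$, and $v_-\to0$ at infinity. So
$f=(-v-\ve)_+$ has compact support and is bounded uniformly in $\ve>0$.
Integrating by parts on each component of $\{f>0\}$, we get
\[
\int_{f>0}f^{-1/2}f'^2=2\int f^{1/2}v''\le C.
\]
Hence $f^{3/4}\in H^1$, and \eqref{pos} for this function gives
$\int f^{5/2}\le-\int vf^{3/2}\le C$. By the Cauchy--Schwarz inequality,
$\int f|f'|\le C$. Let $\ve\to0$.
\end{proof}

\begin{lemma}\label{step}
Put $v_R(t)=v(Rt+R)-v(Rt)$ and $p(R)=v(R)-v(-R)$. For $R=2^n$ let
\[
\ve_n=\|v_R-p(R)\one_{(-1,0)}\|_{L^2(\R)}
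+\sum_\pm\ \sup_{1/2\le t\le4}|v(\pm Rt)-v(\pm R)|.
\]
Then $\ve_1+\dots+\ve_n=o(n)$.
\end{lemma}

\begin{proof}
The number $\ve_n$ is at most the sum of
\begin{equation}\label{three}
\|v(Rt+R)-v(Rt)\|_{L^2(0,\infty)},\quad\|v(R)-v(Rt)\|_{L^2(0,1)},\quad
\sup_{1/2\le t\le4}|v(Rt)-v(R)|
\end{equation}
and of the same quantities for $v(-y)$. So we work on the half-line $y\ge0$.

\emph{Step 1: approximate convexity.} Put $w=v+\bar\psi$ and
$B(y)=\int_y^\infty\overline{\sigma_-}$. Then $w\in H^2_{\rm loc}$, $w'\in L^2$, and $B$
is nonincreasing with $B(y)=o(1/y)$. The numbers
\[
\sup_{|y-k|\le1}|u-v|+2\sup_{|y-k|\le1}\psi,\qquad k=0,1,\dots,
\]
are square summable by \eqref{reg} and \eqref{max}. Let $\eta\in H^1(0,\infty)$ be
their linear interpolation, with the first value enlarged so that
$\eta(0)>w(0)$. If $w(y)>\eta(y)$, then $u>\psi$ on $\T\times\{y\}$. Hence
$w''\ge-\overline{\sigma_-}$ on $\{w>\eta\}$ by \eqref{max}. On each component $I$ of
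this open set,
\begin{equation}\label{conv}
w'(s)\le w'(t)+B(s),\qquad s\le t,\quad s,t\in I.
\end{equation}

Put $z=\max(w,\eta)\ge0$. Let $\Omega$ be the set of points $y\ge2$ which lie in
some component $I$ and satisfy
\[
\sup_{I\cap(0,y]}w'\ge0,\qquad\inf_{I\cap[y,\infty)}w'\le0.
\]
The first inequality can fail only on an initial subinterval of $I$, where $w$
decreases. The second can fail only on a final subinterval, where $w$
increases, and then $I$ is bounded because $w'\in L^2$. On each such subinterval
$w\ge\eta\ge0$, with $w=\eta$ at the end where $w$ is largest. So the variation of
$w^2$ there does not exceed that of $\eta^2$. Since $(\eta^2)'\in L^1$, we conclude that
\[
\ell_1:=|(z^2)'|\,\one_{(0,\infty)\setminus\Omega}\in L^1(0,\infty).
\]
For $y\in\Omega$, \eqref{conv} implies
\begin{equation}\label{slope}
-B(y/2)-\frac2y\,|z(y)-z(y/2)|\le z'(y)\le B(y).
\end{equation}
The upper bound follows from the definition of $\Omega$, and so does the lower
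bound if $y/2\notin I$. If $y/2\in I$, average \eqref{conv} over $s\in[y/2,y]$
with $t=y$.

\emph{Step 2: increments.} If $\beta\ge0$ and $z'\le\beta$ on $\Omega$, then
\begin{equation}\label{inc}
z(t)-z(s)\le\int_s^t\beta+\Big(\int_s^t\ell_1\Big)^{1/2},\qquad0\le s<t.
\end{equation}
Indeed, $q(y)=(z(y)-z(s)-\int_s^y\beta)_+$ satisfies $q\le z$, and hence
$(q^2)'\le\ell_1$. Reversing the direction gives the same bound for $z(s)-z(t)$ if
$z'\ge-\beta$ on $\Omega$.

Let $\delta_k$ be the oscillation of $z$ on $\Lambda_k=[2^k,2^{k+1}]$. By
\eqref{inc} with $\beta=B$, the function $z$ can rise only by $o(1)$ within
$\Lambda_k$. Therefore $\delta_k\le z(2^k)-z(2^{k+1})+o(1)$. As $z\ge0$, summation
gives $\sum_{k\le n}\delta_k=o(n)$. Consequently
\[
\Theta_k:=2^kB(2^{k-1})+2(\delta_{k-1}+\delta_k)\qquad\text{satisfies}\qquad
\sum_{k=1}^n\Theta_k=o(n).
\]
By \eqref{slope}, $|z'|\le2^{-k}\Theta_k$ on $\Omega\cap\Lambda_k$. Further,
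$|v_+-z|\le\eta$ and $|v_-(t)-v_-(s)|^2\le|v_-^2(t)-v_-^2(s)|$. Put
$\ell=2\ell_1+2|(v_-^2)'|$, which is integrable by Lemma \ref{neg}. Then
\eqref{inc} gives
\begin{equation}\label{vinc}
|v(t)-v(s)|\le\eta(s)+\eta(t)+\Big(\int_s^t\ell\Big)^{1/2}
+\sum_{k\ge1}2^{-k}\Theta_k\,|[s,t]\cap\Lambda_k|.
\end{equation}

\emph{Step 3: summation.} Insert \eqref{vinc} into \eqref{three}. The terms with
$\eta$ tend to zero, since $\eta\in L^2$ and $\eta\to0$. The term with $\ell$
contributes at most $(\int\ell(y)\min(y/R,1)\,dy)^{1/2}\to0$ to each norm, and $o(1)$
to the supremum. The $k$th term of the sum is at most $C\Theta_k\min(1,2^{n-k})$,
and in both norms it vanishes for $t>2^{k+1-n}$. In the supremum it vanishes
unless $|k-n|\le1$. So each quantity in \eqref{three} is at most
\[
o(1)+C\sum_{k\ge1}2^{-|k-n|/2}\Theta_k.
\]
The arithmetic means of this sequence tend to zero, because those of $\Theta_k$ do.
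\end{proof}

\subsection{The binding inequality}

\begin{proof}[Proof of Proposition \ref{b2}]
Suppose that there is no strict binding, and put $v_j=\bar u_j$. By Lemma
\ref{Wpos}, $\bar W\ge0$ and $\bar W\not\equiv0$.

We first transfer charge between the films. For small $|t|$ the densities
$\psi_j^2\pm t\theta$ are positive, and \eqref{EL} gives
\[
\|\nabla(\psi_j^2+t\theta)^{1/2}\|^2=\|\nabla\psi_j\|^2-t\int v_j\theta+O(t^2).
\]
Translate the second film by $(a',a)$, and use as trial density the sum of
$\psi_1^2+t\theta$ and the translate of $\psi_2^2-t\theta$. Its energy is at least
$\E(\sigma_1)+\E(\sigma_2)$. We estimate it from above by \eqref{exp}, \eqref{cap} and
\eqref{sub}, and average over $a'\in\T$. For $|a|\ge2$ the result is
\[
0\le\bar W(a)-t\kappa(a)+\big(\tfrac12|a|+C\big)t^2,\qquad
\kappa(a):=\int v_1\theta^a-\int v_2\theta^{-a}.
\]
By \eqref{grow}, we may take $t=\kappa(a)/(2|a|)$ for large $|a|$. Hence
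\begin{equation}\label{trans}
\bar W(a)\ge\frac{\kappa(a)^2}{4|a|}\qquad\text{for large }|a|.
\end{equation}

By Lemma \ref{step}, there is a sequence $R=2^n\to\infty$ along which $\ve_n\to0$ for
both $v_1$ and $v_2$. All limits below are taken along it. Put
$p_j=v_j(R)-v_j(-R)$ and $\Pi=1+|p_1|+|p_2|$. Since
$v_{j,R}(t)=\int_0^Rv_j'(Rt+s)\,ds$, Fubini's theorem gives, for fixed $c$,
\begin{equation}\label{tri}
\begin{split}
I_R(c)&:=\int\bar W(a)\big(1-|a/R-c|\big)_+\,da=\int v_{1,R}(t)\,v_{2,R}(t-c)\,dt\\
&\phantom{:}=p_1p_2(1-|c|)_++o(\Pi).
\end{split}
\end{equation}
Put $\kappa_\pm=v_1(\pm R)-v_2(\mp R)$. Then $\kappa(a)=\kappa_\pm+o(1)$ uniformly for
$R\le\pm a\le3R$. So \eqref{trans} and \eqref{tri} with $c=\pm2$ give
$\kappa_\pm^2=o(\Pi)$. But $\kappa_+-\kappa_-=p_1+p_2$. Using \eqref{tri} with $c=0$, we find
\[
p_1^2+p_2^2+2I_R(0)=(p_1+p_2)^2+o(\Pi)=o(\Pi).
\]
On the other hand, $I_R(0)$ increases to $\int\bar W\in(0,\infty]$. So the left
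side is bounded below by a positive multiple of $\Pi^2$. This contradiction
proves the proposition and Theorem \ref{t2}.
\end{proof}

\subsection{Sharpness of the conditions}

\begin{theorem}\label{c2}
Let $d=2$ and $N=2$. In each of the following classes there are smooth
densities which satisfy Condition A and have no ground state:

\noindent i) $\mu_1=\mu_2$ and $|\mu_1|\le C\jb y^{-2}$;

\noindent ii) $\mu_1\ge0$, $Z_2=0$, and both densities decay exponentially.
\end{theorem}

\begin{proof}
All functions depend only on $y$, so it suffices to consider $a\in\R$.

i) Let $u=\log(1+y^2)-\lambda$, where $\lambda$ makes the spectrum of
$H=-\Delta+u$ start at $0$. The eigenfunction $\vp$ is even. In \eqref{model} take
$u_j=u$ and $\psi_j^2=Z_1\vp^2$. By residues,
\[
W(a)=\int\frac{4y(y-a)\,dy}{(1+y^2)(1+(y-a)^2)}=\frac{8\pi}{4+a^2}.
\]
We claim that $U=u+u^a-u(a)+C_1\jb a^{-2}$ satisfies $-\Delta+U\ge0$ if $C_1$ is
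large. It suffices to consider large $a>0$. Put $g=(u^a-u(a))\one_{y\le2a/3}$.
By Taylor's formula,
\[
|g|\le C|y|/a,\qquad|g+u'(a)y|\le Cy^2/a^2.
\]
Since $\vp$ is even, $|\int g\vp^2|+\|g\vp\|^2\le Ca^{-2}$. Moreover, $g\ge0$ outside
$[0,2a/3]$, so $g\ge-o(1)(1+\log(1+y^2))$ as $a\to\infty$. Lemma \ref{pert} gives
$H+g\ge-Ca^{-2}$. Now apply \eqref{IMS} with $\supp\chi_1\subset\{y\le2a/3\}$,
$\supp\chi_2\subset\{y\ge a/3\}$ and $J\le Ca^{-2}$. The second region is the image of
the first under $y\mapsto a-y$, and the claim follows.

The same estimates and the decay of $\vp$ give
$\int(u^a-u(a))\vp^2=O(\jb a^{-2})$. The gradient term in \eqref{lower} vanishes.
So \eqref{lower} is at least $W(a)-CZ_1\jb a^{-2}$, which is positive for all $a$
if $Z_1>0$ is small.

ii) Take a smooth $u_1$ equal to $1$ for $y\le-1$ and to $2$ for $y\ge1$, with a well
whose depth makes the spectrum of $-\Delta+u_1$ start at $0$. Let
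$\psi_1^2=Z_1\vp^2$, with $Z_1$ so large that $\mu_1\ge0$. Let $\psi_2=0$ and
$u_2'=\ve k$, where $k(y)=1/\cosh\alpha y$. We have
$e^{-\alpha|y|}\le k(y-a)/k(a)\le e^{\alpha|y|}$. Hence, for a small fixed $\alpha>0$,
\[
W(a)\ge\tfrac12\ve k(a),\qquad\|g\vp\|\le C\ve k(a),\qquad
\text{where }g:=u_2^a-\int u_2^a\vp^2.
\]
Also $|g|\le C\ve$. By Lemma \ref{pert}, $U=u_1+g+C\ve^2k(a)^2$ satisfies
$-\Delta+U\ge0$ for small $\ve$. Then \eqref{lower} is at least
$\frac12\ve k(a)-CZ_1\ve^2k(a)^2$, which is positive for small $\ve>0$.
\end{proof}

\section{1D lattice}

Now $d=1$ and $y\in\R^2$. Our second main result is the following.

\begin{theorem}\label{t1}
Let Conditions A and D hold, and let $N$ be arbitrary. Then

\noindent i) There exists a ground state $(\psi^0,X^0)$ with $\psi^0>0$. If
Condition C also holds, the distances between the ions are bounded along
every minimizing sequence.

\noindent ii) It satisfies \eqref{S}--\eqref{N} with real
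$\psi^0,\phi^0\in H^2_{\rm loc}(T)$ and $\omega^0\in\R$.

\noindent iii) The potential $\phi^0$ has a finite limit as $|y|\to\infty$.
\end{theorem}

\subsection{Decay of the electron charge}

\begin{lemma}\label{tail}
Let $\sigma\in L^1\cap L^2$, $\int\sigma>0$ and $\int_{|y|>R}|\sigma|=o(1/R)$. Then
$Q(R):=\int_{|y|>R}\psi^2=o(1/R)$, and $u$ has a finite limit at infinity.
\end{lemma}

\begin{proof}
For $f\in L^2(\R^2)$ with $\log(2+|y|)f\in L^1$ and $\int f=0$, put
$\mathcal Lf=\frac1{2\pi}\log|\cdot|*f$. This function is continuous and tends to
zero. Indeed, the negative part of the logarithm is in $L^2$. For the positive
part we use $\int f=0$, the bound
$|\log_+|y-z|-\log_+|y||\le\log(1+|z|)$, and dominated convergence.

Let $v(r)$ be the mean of $\bar u$ over the circle $|y|=r$, and let
$S(r)=\int_{|y|>r}\sigma=o(1/r)$. By neutrality, $2\pi rv'(r)=Q(r)-S(r)$. So $v$ has a
limit $A$, and $A\in[0,\infty]$ by Theorem \ref{fix}~ii).

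Suppose $A=0$. Apply \eqref{pos} to a radial function $\chi(|y|/R)$ supported in
$R<|y|<2R$. This gives a point $r\in[R,2R]$ with $v(r)\ge-CR^{-2}$. Therefore
\[
Q(4R)\log2\le\int_r^\infty Q(t)\frac{dt}t=-2\pi v(r)+\int_r^\infty S(t)\frac{dt}t=o(1/R).
\]

Suppose $A>0$. The function $h=\bar u-\mathcal L(\bar\sigma-\theta\int\sigma)$ is bounded
below and superharmonic for $|y|>1$. A superharmonic function which is bounded
below in a punctured disc extends superharmonically to the centre, and its
lower limit there equals the limit of its circular means
\cite[Chapters 2 and 3]{Ra}. Applied to $h(y/|y|^2)$, this gives $\liminf h=A$.
By \eqref{reg}, $\liminf u=A>0$. Testing \eqref{EL} with $\chi^2\psi$ gives
$\int u\chi^2\psi^2\le\int|\nabla\chi|^2\psi^2$ for test functions $\chi$. Take $\chi=0$ for
$|y|\le R/2$ and $\chi=1$ for $R\le|y|\le R'$, with $|\nabla\chi|\le C/R$, and let
$R'\to\infty$. We get $Q(R)\le CR^{-2}$.

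In both cases $\mathcal L\bar\rho$ is defined for $\rho=\sigma-\psi^2$. The function
$\bar u-\mathcal L\bar\rho$ is harmonic and bounded below, hence constant. So $u$ has a
finite limit.
\end{proof}

\subsection{The binding inequality}

\begin{pro}\label{b1}
Let $\rho_j=\Delta u_j\in L^1\cap L^2$, where $\nabla u_j\in L^2$ and
$\int_{|y|>R}|\rho_j|=o(1/R)$ for $j=1,2$. If $\bar W\ge0$, then $\bar W\equiv0$.
\end{pro}

\begin{proof}
Put $\rho=\rho_1+\rho_2$ and $\hat\rho(\xi)=\int_Te^{-i\xi y}\rho\,dx$. The Fourier
transform of $\bar W$ is the integrable function $\hat\rho_1\hat\rho_2^*/|\xi|^2$, where
$*$ denotes conjugation. Its real part is at most $|\hat\rho|^2/(4|\xi|^2)$.

Given $R$, choose an orthonormal basis $e_1,e_2$ of $\R^2$ such that $e_1$ is
orthogonal to $\int_{|y|<R}y\rho\,dx$. Let $\mathcal N$ be the standard Gaussian
measure on $\R$. By Parseval's identity,
\[
\int\bar W(a)\exp\Big(-\frac{(a\cdot e_1)^2}{2R^2}-\frac{(a\cdot e_2)^2}{2R'^2}\Big)da
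\le\frac14\iint\frac{|\hat\rho(\xi)|^2}{|\xi|^2}\,d\mathcal N(t)\,d\mathcal N(t'),
\]
where $\xi=te_1/R+t'e_2/R'$. Since $|\hat\rho(\xi)|\le C|\xi|^{3/4}$, the integrand on the
right is at most $C(R/|t|)^{1/2}$. Let $R'\to\infty$ and use $\bar W\ge0$. We obtain
\begin{equation}\label{strip}
\int\bar W(a)e^{-|a|^2/(2R^2)}\,da\le
\frac14\int\frac{R^2|\hat\rho(te_1/R)|^2}{t^2}\,d\mathcal N(t).
\end{equation}
In the integral defining $\hat\rho(te_1/R)$ we may subtract $1$ from the exponential,
since $\int\rho=0$. On $\{|y|<R\}$ we may also subtract the linear term, by the
choice of $e_1$. Thus
\[
R|\hat\rho(te_1/R)|\le\frac{t^2}R\int_{|y|<R}|y|^2|\rho|
+2|t|^{3/4}R^{1/4}\int_{|y|>R}|y|^{3/4}|\rho|=o(1)\,\big(t^2+|t|^{3/4}\big)
\]
by the tail assumption. Since $(t+|t|^{-1/4})^2$ is $\mathcal N$-integrable, the right
side of \eqref{strip} tends to zero as $R\to\infty$. Hence $\int\bar W=0$.
\end{proof}

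\begin{proof}[Proof of Theorem \ref{t1}]
Let $\sigma_1,\sigma_2$ be clusters of finite energy. Then $\rho_j=\sigma_j-\psi_j^2$
satisfies the assumptions of Proposition \ref{b1}. This follows from Lemma
\ref{tail} if $\int\sigma_j>0$, and from $\psi_j=0$ otherwise. By Lemma \ref{Wpos}, the
clusters bind, and they bind strictly if both charges are positive. Lemma
\ref{fin} and Proposition \ref{red} give i) and ii), and Lemma \ref{tail} gives iii).
\end{proof}

\subsection{Sharpness of the condition}

In contrast with the 2D case, positivity of the ions cannot replace decay.

\begin{theorem}\label{c1}
Let $d=1$ and $N=2$. There are smooth densities with
$0\le\mu_j\le C\jb y^{-3}$ and $Z_j>0$ which have no ground state.
\end{theorem}

These densities satisfy $\int_{|y|>R}\mu_j=O(1/R)$. The proof is given in the Appendix.

\appendix
\section{Two nonnegative ions which do not bind}

We use Lemma \ref{low} on $T=(\R/\mathbb Z)\times\R^2$. The first ion holds its
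electrons in two tiny wells behind high barriers. It therefore acts almost as a
rigid pair of negative point charges inside a wide positive cloud. The two
potentials have the same asymptotics $1+K/|y|$, which suppresses the transfer of
charge.

We choose three parameters in this order: $L$ large, $R$ large, $\ve$ small.
Constants $c,c_0,C$ do not depend on them or on $a$. Dependence on $L$ is shown by
a subscript.

\subsection{The second ion}

Take $\zeta\in C_0^\infty(\{|y|<1/8\})$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. Put
\[
u_2=1+f_2,\qquad f_2=K\jb y^{-1}-\kappa\zeta.
\]
The bottom of the spectrum of $-\Delta+u_2$ is positive for $\kappa=0$. It is negative
for $\kappa=3K/2$ if $K$ is large. Fix such a $K$, and fix $\kappa\in(0,3K/2)$ for which
it is zero. Let $\vp_2$ be the normalized positive eigenfunction. Since
$\Delta\jb y^{-1}=(|y|^2-2)\jb y^{-5}$, we can fix $Z_2$ so large that
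$\mu_2=Z_2\vp_2^2+\Delta u_2\ge0$. Clearly $\mu_2=O(|y|^{-3})$. As $\mu_2$ does not depend on
$x'$, it suffices to consider $a\in\R^2$.

\subsection{The first ion}

Fix $b\in\R^2$ with $|b|=1/8$, and let $\tau(x)$ be the distance from $x$ to $\{b,-b\}$
in $T$. Let $\nu$ be a smooth radial probability density on $\R^3$ supported in
$1/2\le|x|\le1$, and put $\nu_\ve=\ve^{-3}\nu(\cdot/\ve)$. Let $G_0$ be the Green function
of $-\Delta$ on $T$. It equals $1/(4\pi|x|)+O(1)$ near $0$, and
$-\frac1{2\pi}\log|y|+O(e^{-2\pi|y|})$ for $|y|\ge1$. Define
\[
G=G_0*\nu_\ve+\frac1{2\pi}\log\big(L+\sqrt{L^2+|y|^2}\big),\qquad
f_1=\frac{\pi K}L\big(G^b+G^{-b}\big).
\]
Then $-\Delta G=\nu_\ve-P_L$, where $P_L(y)=\frac L{2\pi}(L^2+|y|^2)^{-3/2}$ is the Poisson
kernel. We compare $f_1$ with
\[
f(y)=\frac K{2L}\sum_\pm\operatorname{arsinh}\frac L{\max(1,|y\pm b|)}.
\]
Since $G_0*\nu_\ve=G_0$ for $|x|\ge\ve$, we have
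\begin{equation}\label{f1}
\begin{gathered}
f_1\ge-\frac CL,\qquad|f_1-f|\le\frac{Ce^{-|y|}}{L\max(\tau,\ve)},\qquad
0\le f\le\frac{C\log L}L,\\
|\nabla f|\le\frac C{\jb y(L+|y|)},\qquad f=\frac K{|y|}+O_L(|y|^{-2}).
\end{gathered}
\end{equation}

Next put $r=\ve^{2/3}$ and
\[
V_0=\ve^{-1}|x|^{-1}*(\nu_\ve-\nu_r)-\lambda\ve\nu_\ve,\qquad
V=V_0^b+V_0^{-b},\qquad u_1=1+f_1+V.
\]
The convolution is taken in $\R^3$. By Newton's theorem, the first term of $V_0$ lies
between $0$ and $\min(2\ve^{-2},(\ve|x|)^{-1})$ and vanishes for $|x|\ge r$. Also
\begin{equation}\label{bar}
V\ge\frac2{\ve r}\qquad\text{for }\ve\le\tau\le r/4.
\end{equation}
For large $L$ we have $1+f_1\ge3/4$. So the bottom of the spectrum of $-\Delta+u_1$ is
positive for $\lambda=0$. The trial function $\nu_\ve^b$ shows that it is negative for
some $\lambda$ independent of $L$ and $\ve$. Choose $\lambda\in(0,C)$ for which it is
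zero, and let $\vp_1$ be the normalized positive eigenfunction. Then
\[
|u_1|\le C\ve^{-2},\qquad\|V\|_{L^1}\le C\ve^{1/3},\qquad
\Delta u_1\ge-C\ve^{-4}\one_{\tau\le\ve}.
\]
We have $\int u_1\vp_1^2\le0$, while $u_1\ge3/4$ for $\tau>\ve$. Hence
$\int_{\tau\le\ve}\vp_1^2\ge c\ve^2$. The function $\vp_1$ is even, so the two wells
carry equal mass. The Harnack inequality at scale $\ve$ gives $\vp_1^2\ge c/\ve$ for
$\tau\le\ve$. Therefore, for small $\ve$,
\[
\mu_1:=Z_1\vp_1^2+\Delta u_1\ge0,\qquad Z_1:=\ve^{-4}.
\]
This density is smooth and is $O(|y|^{-3})$ at infinity.

\subsection{The interaction}

Put $q(a)=L\jb a^{-1}(L+|a|)^{-2}$, so that $q(a)\ge cL^{-1}\jb a^{-3}$. Call a quantity
\emph{negligible} if, for fixed $L$, its ratio to $q(a)$ can be made arbitrarily
small, uniformly in $a$, by taking $R$ large and then $\ve$ small.

By \eqref{ibp},
\[
W(a)=\frac{\pi K}L\sum_\pm(\nu_\ve*f_2-P_L*f_2)(\pm b-a)-\int V\Delta f_2^a.
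\]
Since $|\nabla^2f_2|\le C\jb y^{-3}$, the last term and the error of replacing
$\nu_\ve*f_2$ by $f_2$ are $O(\ve^{1/3}\jb a^{-3})$. Harmonic extension to the half-space
gives $P_L*\jb\cdot^{-1}=((L+1)^2+|y|^2)^{-1/2}$. Thus
\[
f_2-P_L*f_2\ge K\big[\jb y^{-1}-((L+1)^2+|y|^2)^{-1/2}\big]-\tfrac32K\zeta.
\]
The bracket is at least $cLq(y)$. At most one of the points $\pm b-a$ lies in
$\supp\zeta$. If one does, their moduli are below $1/8$ and $3/8$, so
$\sum_\pm\jb{\pm b-a}^{-1}>1.9$. In that case the sum of the right side over the two
points exceeds $K(0.4-2/L)$. In all cases, for $L\ge10$,
\begin{equation}\label{W}
W(a)\ge c_0q(a)-\text{negligible}.
\end{equation}

\subsection{The trial potential}

From now on $u_2,f_2,\vp_2$ denote the translates by $a$. Put $s=r/8$ if $|a|\le R$
(the near case), and $s=|a|^{1/4}$ if $|a|>R$ (the far case). Choose functions
$\chi_1,\chi_2,\chi$ of $\tau$ with values in $[0,1]$ and gradients $O(1/s)$, such that
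$\chi_1^2+\chi_2^2=1$ and
\[
\chi_1=1\ \ (\tau\le s),\quad\chi_1=0\ \ (\tau\ge2s),\qquad
\chi=1\ \ (\tau\le2s),\quad\chi=0\ \ (\tau\ge3s).
\]
The function $J$ in \eqref{IMS} is at most $Cs^{-2}\one_{s\le\tau\le2s}$. In the near case
$J\le V/4$ on its support, by \eqref{bar}. In the far case $J\le1/4$.

\emph{Step 1: the first ion.} We use Agmon's method \cite{Ag}. Define a continuous
function $F(\tau)$ by $F=0$ for $\tau\le\ve$, $F'=(\ve r)^{-1/2}$ for $\ve<\tau<r/4$, and
$F'=1/2$ for $\tau>r/4$. Then $u_1-J-|\nabla F|^2\ge1/4$ for $\tau>\ve$. Let $\vp$ be a real
normalized eigenfunction of $-\Delta+u_1$ or of $-\Delta+u_1-J$ with a nonpositive
eigenvalue. Testing its equation with $e^{2F_k}\vp$, where $F_k=\min(F,k)$, gives
\[
\int\big(u_1-J-|\nabla F_k|^2\big)e^{2F_k}\vp^2\le0.
\]
Hence $\int e^{2F}\vp^2\le C\ve^{-2}$. Since $-\Delta+u_1\ge0$, the eigenvalue is at least
$-\int J\vp^2$. As $J\le C\ve^{-2}$, it follows that
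\begin{equation}\label{ag}
-\Delta+u_1-J\ge-\delta,\qquad\int_{\tau\ge s}\vp_1^2\le\delta,\qquad
\delta:=C\ve^{-4}e^{-2F(s)}.
\end{equation}
Here $F(s)\ge c\ve^{-1/6}$ in the near case, and $F(s)\ge c(\ve^{-1/6}+|a|^{1/4})$ in the
far case. So $Z_1\delta$ is negligible.

\emph{Step 2: the second ion.} Put
\[
M=\int f_1\vp_2^2,\qquad\delta'=\frac{c_0q(a)}{2Z_2},\qquad h=f_2-M+\delta'.
\]
By \eqref{f1} and the bound $\vp_2\le Ce^{-c|y-a|}$,
\[
\|(f_1-f(a))\vp_2\|\le\frac C{\jb a(L+|a|)}.
\]
Consequently
\begin{equation}\label{var}
\|(f_1-M)\vp_2\|^2\le\frac{Cq(a)}L,\qquad|M|\le\frac{C\log L}L,\qquad
M=\frac K{|a|}+O_L(|a|^{-2}).
\end{equation}
In particular, $|h|+|\nabla h|\le C$. In the near case this gives
$\|\nabla(\chi h)\|^2\le Cr$. In the far case $|h|\le C_Ls|a|^{-2}$ and
$|\nabla h|\le C|a|^{-2}$ on $\supp\chi$, whose volume is $O(s^2)$. Then
$\|\nabla(\chi h)\|^2\le C_L|a|^{-7/2}$. Thus $\|\nabla(\chi h)\|^2$ is negligible.

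Let $J'=0$ in the near case and $J'=J$ in the far case. The integrals
\begin{equation}\label{negl}
\int|V|\vp_2^2,\qquad\int(|\chi h|+J')\vp_2^2,\qquad\int(|\chi h|+J')^2\vp_2^2
\end{equation}
are $O(\ve^{1/3})$ in the near case and $O(e^{-c|a|})$ in the far case. So they are
negligible.

We apply Lemma \ref{pert} to $H=-\Delta+u_2$ and $g=f_1-M-\chi h-J'$. Note that
$H+\gamma\ge c(1-\Delta)$ and $f_1-M\ge-CL^{-1}\log L$. The function $\chi h+J'$ is small in
$L^{3/2}$ in the near case, and small in $L^\infty$ in the far case. By the Sobolev
inequality, $g\ge-\frac14(H+\gamma)$. Now \eqref{var} and \eqref{negl} give
\begin{equation}\label{out}
-\Delta+u_2+g\ge-\frac{Cq(a)}L-\text{negligible}\ge-\delta',
\end{equation}
provided that $L$ has been chosen large enough.

\emph{Step 3: conclusion.} Define
\[
U=u_1+(1-\chi)h+\delta=u_2+V+(f_1-M-\chi h)+\delta'+\delta.
\]
On $\supp\chi_1$ we have $U=u_1+\delta$. On $\supp\chi_2$ we have $V-J\ge-J'$, and hence
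$U-J\ge u_2+g+\delta'$. So $-\Delta+U\ge0$ by \eqref{IMS}, \eqref{ag} and \eqref{out}.

It remains to evaluate \eqref{lower}. By \eqref{ag},
$Z_1|\int(U-u_1)\vp_1^2|\le CZ_1\delta$, which is negligible. By the definition of $M$ and
\eqref{negl},
\[
Z_2\int(U-u_2)\vp_2^2=Z_2\delta'+\text{negligible}=\tfrac12c_0q(a)+\text{negligible}.
\]
Finally, $\nabla(U-u_1-u_2)=-\nabla(\chi h)$. Together with \eqref{W}, this shows that
\eqref{lower} is at least $c_0q(a)/4>0$ for every $a$, if $R$ is large and $\ve$ is
small. Lemma \ref{low}~iii) proves Theorem \ref{c1}. \qed

\end{document}
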